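\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dD}{\dot{\Delta}}
\allowdisplaybreaks

\begin{document}
\begin{center}
{\large{\bf Global existence, decay and blow-up for the Timoshenko system: non-decaying data and the sharpness of the critical regularity}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{4mm}

\begin{abstract}
We construct global classical solutions of the damped quasilinear Timoshenko system on the line, for all wave speeds, without assuming any decay of the data at infinity. Smallness is required only in a uniformly local space which contains both $B^{3/2}_{2,1}$ and $\mathcal{C}^3_b$, so the energy may be large or infinite. For localized data we obtain the optimal decay rates with no smallness of the negative Besov norm, and for a wider range of derivatives than was known. We also show that the regularity is sharp for equal wave speeds: smooth data that are arbitrarily small in $B^{1+1/p}_{p,1}$, $p>2$, can blow up in finite time. For non-equal wave speeds, in contrast, smallness in $\mathcal{C}^1_b\cap H^1$ gives global existence.
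\end{abstract}

\section{Introduction}
The transverse displacement $\varphi$ and the rotation angle $\psi$ of a damped Timoshenko beam satisfy
\begin{equation}\label{E1}
\left\{\begin{array}{l}
\varphi_{tt}-(\varphi_x-\psi)_x=0,\\[1mm]
\psi_{tt}-\sigma(\psi_{x})_{x}-(\varphi_x-\psi)+\gamma \psi_t =0,
\end{array}\right.\qquad t\geq0,\ x\in\R .
\end{equation}
We assume that $\gamma>0$ and that $\sigma$ is smooth with $\sigma'>0$. The wave speeds at rest are $1$ and $a:=\sqrt{\sigma'(0)}$. In terms of $v=\varphi_x-\psi$, $u=\varphi_t$, $z=\psi_x$, $y=\psi_t$, the Cauchy problem for $U=(v,u,z,y)^\top$ is
\begin{equation}\label{E2}
\left\{\begin{array}{l}
v_t-u_x+y=0,\qquad u_t-v_x=0,\\[1mm]
z_t-y_x=0,\qquad y_t-\sigma(z)_x-v+\gamma y=0,\\[1mm]
U|_{t=0}=U_0=(v_0,u_0,z_0,y_0)^\top .
\end{array}\right.
\end{equation}
We write the equations as $U_t+A(U)U_x+LU=0$. The constant matrix $L$ is not symmetric. A solution is called \textit{classical} if it belongs to $\mathcal{C}^1_b([0,T]\times\R)$ for every $T$ smaller than its lifespan.

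\subsection{Known results}
Ide, Haramoto and Kawashima \cite{IHK} proved that, for every $a>0$, the eigenvalues of $-(i\xi A(0)+L)$ satisfy
\begin{equation}\label{E3}
{\rm Re}\,\lambda(i\xi)\leq-c_0\frac{\xi^2}{(1+\xi^2)^2},
\end{equation}
and that the right side can be replaced by $-c_0\xi^2/(1+\xi^2)$ when $a=1$. See \cite{Ch,CLSZ} for recent work on the linear problem.

The nonlinear problem was solved for small data in $H^6\cap L^1$ by Ide and Kawashima \cite{IK}; see also \cite{MK}. For $a=1$, Mori, Xu and Kawashima \cite{MXK} proved global existence for data small in $B^{3/2}_{2,1}$. For data also small in $\dot B^{-1/2}_{2,\infty}$, they obtained the rate $(1+t)^{-1/4-\ell/2}$ for derivatives of order $0\leq\ell\leq1/2$. In \cite{XMK} they extended the existence theorem, and the decay for $\ell=0$, to $a\neq1$. To our knowledge these are still the best results for \eqref{E2}. All of them require small energy.

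More is known when the dissipation is symmetric and the Shizuta--Kawashima condition holds. Crin-Barat and Danchin \cite{CD1,CD2} measure the low frequencies in $L^p$-based spaces with $p\leq4$. Shou, Xu and Zhang \cite{SXZ} characterize the decay rates without smallness of the negative norm. These theories do not apply to \eqref{E2}, and their data still vanish at infinity. For non-localized perturbations, B\"arlin \cite{Ba} recently obtained $L^\infty$ damping estimates for systems with characteristics of constant multiplicity and a spectral gap at high frequencies. For \eqref{E2}, the gap is absent if $a\neq1$, and the multiplicities are not constant if $a=1$ and $\sigma''(0)\neq0$.

\subsection{Main results}
By \eqref{E3}, a wave of frequency $2^q\geq1$ travels a distance of order at most $4^q$ before it is damped. We therefore measure its energy on intervals of that length only. Set
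\[
[f]_q:=\sup_{x_0\in\R}\|f\|_{L^2(x_0,x_0+4^q)},\qquad
\|f\|_{X^r}:=\|\Delta_{-1}f\|_{L^\infty}+\sum_{q\geq0}2^{qr}[\Delta_qf]_q ,
\]
and let $X^r$ be the space on which this norm is finite. The H\"older and Bernstein inequalities give
\begin{equation}\label{E4}
\|f\|_{X^r}\lesssim\|f\|_{L^\infty}+\|f\|_{\dot B^r_{2,1}},\qquad
\|f\|_{X^r}\lesssim\|f\|_{B^{r+1-2/p}_{p,1}}\quad(2\leq p\leq\infty).
\end{equation}
In particular, $B^{3/2}_{2,1}$ and $\mathcal{C}^3_b$ are both embedded in $X^{3/2}$.

\begin{thm}\label{thm1}
Let $a>0$. There are $\delta_0,C_0>0$ such that, if
\[\|U_0\|_{X^{3/2}}\leq\delta_0,\]
then \eqref{E2} has a unique global classical solution, and for all $t\geq0$
\begin{equation}\label{E5}
\|U(t)\|_{X^{3/2}}+(1+t)^{\frac14}\|U(t)\|_{\dot B^{1/2}_{\infty,\infty}}\leq C_0\|U_0\|_{X^{3/2}} .
\end{equation}
If moreover $U_0\in B^{3/2}_{2,1}$, with a norm of any size, then $U\in\widetilde{\mathcal{C}}(B^{3/2}_{2,1})\cap\widetilde{\mathcal{C}}^1(B^{1/2}_{2,1})$ and
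\begin{multline}\label{E6}
\|U\|_{\widetilde L^\infty(B^{3/2}_{2,1})}+\|y\|_{\widetilde L^2(B^{3/2}_{2,1})}+\|(v,z_x)\|_{\widetilde L^2(B^{1/2}_{2,1})}\\
+\|u_x\|_{\widetilde L^2(B^{-1/2}_{2,1})}\leq C_0\|U_0\|_{B^{3/2}_{2,1}}.
\end{multline}
\end{thm}

\begin{rem}
Theorem \ref{thm1} contains the existence theorems of \cite{MXK,XMK}. It also covers periodic and almost periodic data, fronts such as $\delta\tanh x$, and long wave trains of small amplitude and arbitrarily large energy. The solution need not tend to zero, since every constant $(0,\bar u,\bar z,0)$ is an equilibrium.
\end{rem}

For localized data we recover the rates of the heat semigroup. They are optimal in the sense used in \cite{MXK}.

\begin{thm}\label{thm2}
Let $U$ be the solution of Theorem \ref{thm1}, with $\delta_0$ small enough. Let $0<s\leq1/2$ and suppose that $\mathcal{M}_0:=\|U_0\|_{B^{3/2}_{2,1}}+\|U_0\|_{\dot B^{-s}_{2,\infty}}$ is finite. Put
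\[
\ell_*=\frac{2s+9}{4s+10}\quad\text{if }a=1,\qquad \ell_*=\frac{3-2s}{4}\quad\text{if }a\neq1 .
\]
Then
\begin{equation}\label{E7}
\|U(t)\|_{\dot B^\ell_{2,1}}\leq C\mathcal{M}_0(1+t)^{-\frac{s+\ell}{2}}
\end{equation}
for $0\leq\ell\leq\ell_*$, where $C$ depends only on $\sigma,\gamma,s$ and an upper bound for $\mathcal{M}_0$.
\end{thm}

The embedding $L^1\hookrightarrow\dot B^{-1/2}_{2,\infty}$ gives the following consequence.

\begin{cor}
If $\|U_0\|_{X^{3/2}}\leq\delta_0$ and $U_0\in B^{3/2}_{2,1}\cap L^1$, then
\[\||D|^\ell U(t)\|_{L^2}\leq C(U_0)(1+t)^{-\frac14-\frac\ell2}\]
for $0\leq\ell\leq5/6$ if $a=1$, and for $0\leq\ell\leq1/2$ if $a\neq1$.
\end{cor}

\begin{rem}
The ranges obtained in \cite{MXK,XMK} are $\ell\leq1/2$ and $\ell=0$ respectively, both for small $\mathcal{M}_0$.
\end{rem}

In one space dimension one might expect that the $L^2$-based regularity can be traded for smallness in $\mathcal{C}^1$. The answer depends on $a$, and the bad case is the one with the better linear decay.

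\begin{thm}\label{thm3}
\begin{itemize}
\item[(i)] Let $a\neq1$ and $1/2<r\leq3/2$. There is $\delta_1>0$ such that \eqref{E2} has a global classical solution whenever $U_0\in\mathcal{C}^1_b$ and
\[\|U_0\|_{X^r}+\|(z_{0,x},y_{0,x})\|_{L^\infty}\leq\delta_1 .\]
\item[(ii)] Let $a=1$, $\sigma''(0)\neq0$, $2<p\leq\infty$ and $0<r<3/2$. For every $\delta>0$ there is $U_0\in\mathcal{C}_c^\infty(\R)$ with
\[\|U_0\|_{B^{1+1/p}_{p,1}}+\|U_0\|_{B^r_{2,1}}+\|U_0\|_{L^1}\leq\delta\]
whose classical solution has a finite lifespan. On this lifespan $U$ is bounded and $U_x$ is not.
\end{itemize}
\end{thm}

\begin{rem}
Suppose that $\sigma''(0)\neq0$. Then smallness in $\mathcal{C}^1_b\cap H^1$ guarantees global existence if and only if $a\neq1$. For $a=1$, smallness in the critical space $B^{1+1/p}_{p,1}$, $p\geq2$, guarantees it if and only if $p=2$. We do not know whether the length $4^q$ can be replaced by $1$ in Theorem \ref{thm1}, and we do not claim that $\ell_*$ is sharp.
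\end{rem}

The proofs rest on an energy estimate for each high-frequency block, with a space-time weight whose scale is the damping time of that block. The multipliers are adapted from \cite{IHK,MK,XMK}, and uniformly local energies go back to Kato \cite{K}. The blocks are linked by Meyer's linearization formula \cite{Me} and summed with a frequency envelope as in \cite{T}. The low frequencies are estimated in $L^\infty$ by diffusive smoothing, in the spirit of \cite{dR}.

The blow-up comes from a different mechanism. A small background makes the two speeds differ, so that short waves disperse and can be made to focus. The background is then switched off, and the focused wave forms a shock. Focusing by reversed dispersion is a classical device (compare \cite{BS}), and Brenner's theorem \cite{Br} is a linear precedent for the failure when $p\neq2$.

Sect.~\ref{sec2} collects the tools. Theorems \ref{thm1} and \ref{thm3}(i) are proved in Sect.~\ref{sec3}, Theorem \ref{thm2} in Sect.~\ref{sec4}, and Theorem \ref{thm3}(ii) in Sect.~\ref{sec5}. The function spaces are recalled in the Appendix.

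As usual, $f\lesssim g$ means $f\leq Cg$, and $c_0$ is a small positive constant that may change from line to line. We write $f_q=\Delta_qf$, denote the canonical basis of $\R^4$ by $e_1,\dots,e_4$, and set
\[g(z):=\sigma(z)-\sigma(0)-a^2z .\]

\section{Tools}\label{sec2}
Let $\mu_0:=1+|a^2-1|$, $0\leq\mu\leq\mu_0$ and $0<\kappa\leq1$. On $[0,T]\times\R$, let $d$ be one of the functions
\begin{equation}\label{d}
d=0,\qquad d=T-t,\qquad d=T-t+|x-x_0| .
\end{equation}
For $q\geq0$ we define
\[T_q:=1+\mu^24^q,\qquad \omega_q:=\big(1+\kappa d/T_q\big)^{-4}.\]
These weights satisfy
\begin{equation}\label{w}
|\partial_t\omega_q|+|\partial_x\omega_q|\leq\frac{8\kappa}{T_q}\omega_q,\qquad
\omega_q\leq2^{8\max\{q-k,0\}}\omega_k,
\end{equation}
and $\omega_q(t,x)\leq(1+|x-x'|)^4\omega_q(t,x')$. The last inequality and Young's inequality give weighted Bernstein inequalities.

\begin{lem}\label{lem21}
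Let $\omega=\omega_q(t,\cdot)$, and let $K$ be bounded and rapidly decreasing. Convolution with $2^kK(2^k\cdot)$ is bounded for the norm $\|\omega\,\cdot\|_{L^2}$, uniformly in $k\geq0$ and in all parameters of $\omega$. In particular, for integers $k,n\geq0$,
\begin{gather*}
\|\omega\partial_x^{\pm n}f_k\|_{L^2}\lesssim2^{\pm kn}\|\omega f_k\|_{L^2},\qquad
\|\omega f_k\|_{L^2}\lesssim2^{-kn}\|\omega\partial_x^nf\|_{L^2},\\
\|\omega\partial_x^n\Delta_{-1}f\|_{L^2}\lesssim\|\omega\Delta_{-1}f\|_{L^2}.
\end{gather*}
\end{lem}

\begin{lem}\label{lem22}
\begin{itemize}
\item[(i)] For $q\geq0$, $\|f_q\|_{L^\infty}\lesssim2^{q/2}[f_q]_q$. Hence $X^r\hookrightarrow B^{r-1/2}_{\infty,1}$ and $X^{3/2}\hookrightarrow\mathcal{C}^1_b$.
\item[(ii)] Let $0<\ell<1$, $p\in\{2,\infty\}$, $z\in L^p$ and $\|z\|_{L^\infty}\leq1$. Then
\begin{gather*}
\|g(z)\|_{L^p}\lesssim\|z\|_{L^\infty}\|z\|_{L^p},\qquad
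\|g(z)\|_{\dot B^\ell_{p,\infty}}\lesssim\|z\|_{L^\infty}\|z\|_{\dot B^\ell_{p,\infty}},\\
\|\Delta_{-1}z_x\|_{L^p}\lesssim\|z\|_{\dot B^\ell_{p,\infty}}.
\end{gather*}
\end{itemize}
\end{lem}
\begin{proof}
For (i), write $f_q=2^qK(2^q\cdot)*f_q$ with $K$ a Schwartz function, and apply the Cauchy--Schwarz inequality on unit intervals. Part (ii) follows from $|g'(z)|\lesssim|z|$ and the characterization \eqref{diff} by differences.
\end{proof}

Let $\Phi(\xi)=i\xi A(0)+L$, and let $\mathcal{G}(t)=e^{-t\Phi(D)}$ be the Green matrix. We use it only at low frequencies.

\begin{lem}\label{lem23}
For $|\xi|\leq2$ one has $e^{-t\Phi}=P\mathsf{G}P+J$. Here $P=P(\xi)$ is smooth, $P(0)={\rm diag}(0,1,1,0)$, and
\[
|\mathsf{G}|\lesssim e^{-c_0\xi^2t},\qquad|\partial_\xi\mathsf{G}|\lesssim t|\xi|e^{-c_0\xi^2t}\quad\text{on }{\rm supp}\,P,\qquad|J|+|\partial_\xi J|\lesssim e^{-c_0t}.
\]
Consequently, for $j\leq-1$ and $1\leq p\leq\infty$,
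\begin{gather}
\|\Delta_{-1}\mathcal{G}(t)f\|_{L^p}\lesssim\|f\|_{L^p},\qquad
\|\dD_j\mathcal{G}(t)f\|_{L^p}\lesssim e^{-c_04^jt}\|\dD_jf\|_{L^p},\label{G1}\\
\|\dD_j\mathcal{G}(t)(f_xe_4)\|_{L^p}\lesssim\big(4^je^{-c_04^jt}+2^je^{-c_0t}\big)\|\dD_jf\|_{L^p}.\label{G2}
\end{gather}
\end{lem}
\begin{proof}
The matrix $L$ has the semisimple double eigenvalue $0$, with eigenprojection $\Pi_0={\rm diag}(0,1,1,0)$. Its other eigenvalues solve $\lambda^2-\gamma\lambda+1=0$ and have positive real parts. For small $|\xi|$, let $\Pi(\xi)$ be the analytic spectral projection of $\Phi(\xi)$ for the two eigenvalues near $0$. The matrix $\Phi\Pi=\Pi\Phi\Pi$ vanishes at $\xi=0$, and its derivative there is $i\Pi_0A(0)\Pi_0=0$. Thus $\mathsf{D}:=\xi^{-2}\Phi\Pi+I-\Pi$ is analytic. By \eqref{E3} and continuity, its spectrum lies in $\{{\rm Re}\,\lambda\geq c_0\}$.

Cauchy's formula gives $|e^{-\tau\mathsf{D}}|\lesssim e^{-c_0\tau}$, and then Duhamel's formula gives $|\partial_\xi e^{-\tau\mathsf{D}}|\lesssim\tau e^{-c_0\tau}$. Take $\mathsf{G}=e^{-t\xi^2\mathsf{D}}$ and $P=\vartheta\Pi$, where $\vartheta$ is a cut-off equal to $1$ near $0$. The remainder
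\[J=(1-\vartheta^2)e^{-t\Phi}+\vartheta^2e^{-t\Phi}(I-\Pi)\]
involves only eigenvalues whose real parts are bounded away from $0$. This gives its bound.

The $L^p$ estimates follow from $\|\mathcal{F}^{-1}m\|_{L^1}\lesssim\|m\|_{L^2}^{1/2}\|m'\|_{L^2}^{1/2}$. For $m=\chi P\mathsf{G}P$ the two norms are $O((1+t)^{-1/4})$ and $O((1+t)^{1/4})$. After localization to $|\xi|\approx2^j$ they are $O(2^{j/2}e^{-c_04^jt})$ and $O(2^{-j/2}e^{-c_04^jt})$. The part $J$ is treated in the same way. For \eqref{G2} we also use $P(\xi)e_4=O(\xi)$.
\end{proof}

\section{Global-in-time existence}\label{sec3}
Let $c=c(z):=\sqrt{\sigma'(z)}$ and $H(z):=\int_0^zc(\eta)\,d\eta$. In the variables
\[w_1=v-u,\quad w_2=y-H(z),\quad w_3=v+u,\quad w_4=y+H(z),\]
the system \eqref{E2} is diagonal:
\begin{equation}\label{W}
\left\{\begin{array}{ll}
w_{1,t}+w_{1,x}=-y,&\quad w_{2,t}+cw_{2,x}=v-\gamma y,\\[1mm]
w_{3,t}-w_{3,x}=-y,&\quad w_{4,t}-cw_{4,x}=v-\gamma y,
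\end{array}\right.
\end{equation}
where $v=(w_1+w_3)/2$ and $y=(w_2+w_4)/2$. The classical theory of diagonal systems in one space dimension \cite{Do,HW,LY} gives the following.

\begin{prop}\label{prop31}
For $U_0\in\mathcal{C}^1_b$, the problem \eqref{E2} has a unique maximal classical solution, on an interval $[0,T^*)$. If $T^*<\infty$, then $\sup_{t<T^*}\|U(t)\|_{\mathcal{C}^1_b}=\infty$. Along the characteristics of the $i$-th family, $w_{i,x}$ is $\mathcal{C}^1$ and satisfies the $x$-differentiated equation of $w_i$.
\end{prop}

In particular, $\mathcal{K}(t):=\|(z,w_{2,x},w_{4,x})(t)\|_{L^\infty}$ is continuous on $[0,T^*)$. For the a priori estimates, we take a classical solution on $[0,T]$ such that
\begin{equation}\label{H}
\mathcal{K}(t)\leq\ve\leq1,\qquad|\sigma'(z)-1|\leq\mu\qquad\text{on }[0,T]\times\R.
\end{equation}
Then $|z|+|z_x|+|z_t|\lesssim\ve$. For small $\ve$, the second condition always holds with $\mu=\mu_0$. No constant below depends on $T$, $x_0$ or $\mu\in[0,\mu_0]$.

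When $d$ is one of the first two functions in \eqref{d}, we also assume that $U_0\in L^2$. Integrating the energy identity
\[
\Big(\frac{v^2+u^2+y^2}{2}+\int_0^z(\sigma(\eta)-\sigma(0))d\eta\Big)_t-\big(uv+(\sigma(z)-\sigma(0))y\big)_x+\gamma y^2=0
\]
over trapezoids then gives $\|U(t)\|_{L^2}\lesssim\|U_0\|_{L^2}$. So in all three cases the weighted integrals below are finite.

\subsection{High-frequency estimate}
Put $\alpha:=\sigma'(z)$ and $\zeta:=\Delta_{-1}z$. For $q\geq0$, the block $U_q$ satisfies the first three equations of \eqref{E2} and
\[
y_{q,t}-\alpha z_{q,x}-v_q+\gamma y_q=F_q,\qquad F_q:=\Delta_q\sigma(z)_x-\alpha\Delta_qz_x .
\]

\begin{lem}[The commutator]\label{lem31}
Under \eqref{H}, at each time and for $\omega=\omega_q$,
\[
\|\omega F_q\|_{L^2}\lesssim\ve\Big(2^{-11q}\|\omega\zeta_x\|_{L^2}+\sum_{0\leq k\leq q}2^{-11(q-k)}\|\omega z_k\|_{L^2}+\sum_{k>q}2^{q-k}\|\omega z_k\|_{L^2}\Big).
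\]
\end{lem}
\begin{proof}
We use the uniformly convergent telescopic series
\[
\sigma(z)=\sigma(\zeta)+\sum_{k\geq0}m_kz_k,\qquad m_k:=\int_0^1\sigma'(S_kz+\tau z_k)\,d\tau .
\]
Since $|z|+|z_x|\lesssim\ve$, Bernstein's inequality and the chain rule give
\[|m_k-\alpha|\lesssim\ve2^{-k},\qquad|\partial_x^nm_k|\lesssim\ve2^{k(n-1)}\quad(n\geq1).\]
We have $F_q=F^\flat+\sum_{k\geq0}F^k$, where
\[
F^\flat=\Delta_qg(\zeta)_x-(\alpha-a^2)\Delta_q\zeta_x,\qquad F^k=\partial_x\Delta_q(m_kz_k)-\alpha\,\partial_x\Delta_qz_k .
\]

Every term of $\partial_x^{12}g(\zeta)$ is a derivative of $\zeta$ of positive order multiplied by a function of size $O(\ve)$. Also $\Delta_q\zeta=0$ for $q\geq1$. Lemma \ref{lem21} therefore gives $\|\omega F^\flat\|_{L^2}\lesssim\ve2^{-11q}\|\omega\zeta_x\|_{L^2}$.

Let $|k-q|\leq2$, and let $2^qK(2^q\cdot)$ be the kernel of $\Delta_q$. Then
\[F^k(x)=\int4^qK'(2^q(x-x'))\big(m_k(x')-\alpha(x)\big)z_k(x')\,dx' ,\]
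and $|m_k(x')-\alpha(x)|\lesssim\ve2^{-q}(1+2^q|x-x'|)$. Hence $\|\omega F^k\|_{L^2}\lesssim\ve\|\omega z_k\|_{L^2}$.

Let $|k-q|\geq3$. Then $\Delta_qz_k=0$. The spectrum of $(S_{k-2}m_k)z_k$ lies in $\{\frac5{12}2^k\leq|\xi|\leq3\cdot2^k\}$, so $\Delta_q$ annihilates this product too. Thus $F^k=\partial_x\Delta_q(\tilde m_kz_k)$ with $\tilde m_k=m_k-S_{k-2}m_k$. Now $|\partial_x^n\tilde m_k|\lesssim\ve2^{k(n-1)}$ for all $n\geq0$, so
\[
\|\omega F^k\|_{L^2}\lesssim2^{q(1-n)}\|\omega\partial_x^n(\tilde m_kz_k)\|_{L^2}\lesssim\ve2^{(q-k)(1-n)}\|\omega z_k\|_{L^2}.
\]
Take $n=12$ if $k<q$, and $n=0$ if $k>q$.
\end{proof}

We measure the block $U_q$ by
\[
\mathcal{A}_q:=\|\omega_qU_q\|_{L^\infty_T(L^2)}+\|\omega_q(z_q,y_q)\|_{L^2_T(L^2)}+T_q^{-1/2}\|\omega_qU_q\|_{L^2_T(L^2)} .
\]

\begin{lem}[The dissipation on one block]\label{lem32}
If $\kappa$ and $\ve$ are small enough, depending only on $\sigma$ and $\gamma$, then \eqref{H} implies
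\[\mathcal{A}_q\lesssim\|\omega_q(0)\Delta_qU_0\|_{L^2}+\|\omega_qF_q\|_{L^2_T(L^2)} .\]
\end{lem}
\begin{proof}
In this proof we drop the index $q$ from $U_q$ and $F_q$, and write $\|f\|=\|\omega_qf\|_{L^2}$. The coefficient $\alpha$ keeps its meaning, so $|\alpha-a^2|+|\alpha_t|+|\alpha_x|\lesssim\ve$. Let $\tilde u=\partial_x^{-1}u$ and $\tilde z=\partial_x^{-1}z$. Then $\tilde u_t=v$, $\tilde z_t=y$, $\|\tilde u\|\lesssim2^{-q}\|u\|$ and $\|\tilde z\|\lesssim2^{-q}\|z\|$. The equations give
\begin{align}
\tfrac12(v^2+u^2+y^2+\alpha z^2)_t-(uv+\alpha zy)_x+\gamma y^2&=\tfrac12\alpha_tz^2-\alpha_xzy+Fy,\label{I0}\\
-(vy+\alpha uz)_t+(uy+\alpha vz)_x+v^2&=y^2+\gamma vy-vF+(1-\alpha)uy_x\notag\\
&\qquad+(\alpha_xv-\alpha_tu)z,\label{I1}\\
(v\tilde u)_t-(u\tilde u)_x+u^2&=v^2-y\tilde u,\label{I2}\\
(y\tilde z)_t-(\alpha z\tilde z)_x+\alpha z^2&=y^2+(v-\gamma y+F-\alpha_xz)\tilde z .\label{I3}
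\end{align}
Define
\begin{gather*}
E_0=\frac12\int\omega_q^2(v^2+u^2+y^2+\alpha z^2)dx,\\
E_1=\int\omega_q^2\Big(\frac14v\tilde u-vy-\alpha uz\Big)dx,\qquad E_2=\int\omega_q^2\,y\tilde z\,dx,
\end{gather*}
and $\mathcal{R}=\kappa T_q^{-1}\|U\|^2+\ve\|(z,y)\|^2+\|F\|^2$.

Multiply the identities by $\omega_q^2$ and integrate in $x$. By \eqref{w}, the terms in which a derivative falls on the weight are $O(\kappa T_q^{-1}\|U\|^2)$. The term $(1-\alpha)uy_x$ contributes $O(\mu2^q\|u\|\|y\|)$. Moreover $4^{-q}\lesssim T_q^{-1}$. Applying Young's inequality to \eqref{I0}, to \eqref{I1}$+\frac14$\eqref{I2}, and to \eqref{I3}, we obtain
\begin{align*}
E_0'+\tfrac\gamma2\|y\|^2&\leq C\mathcal{R},\\
E_1'+\tfrac18(\|v\|^2+\|u\|^2)&\leq CT_q\|y\|^2+C\mathcal{R},\\
E_2'+\tfrac{a^2}2\|z\|^2&\leq C\|y\|^2+CT_q^{-1}\|v\|^2+C\mathcal{R},
\end{align*}
with $C$ independent of $\kappa$ and $\ve$. Let $E=E_0+\epsilon_1(T_q^{-1}E_1+\epsilon_2E_2)$. Choose first $\epsilon_2$ and then $\epsilon_1$ small. Then $E\approx\|U\|^2$ and
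\[E'+c_0\big(\|(z,y)\|^2+T_q^{-1}\|U\|^2\big)\leq C\mathcal{R}.\]
For small $\kappa$ and $\ve$, the first two terms of $\mathcal{R}$ are absorbed by the left side. Integration in time finishes the proof.
\end{proof}

From now on $\kappa$ is fixed. Let $\Gamma(n)=4^{-n}$ for $n\geq0$ and $\Gamma(n)=2^{n/2}$ for $n<0$, and put $\mathcal{Z}:=\|\omega_0\zeta_x\|_{L^2_T(L^2)}$.

\begin{prop}\label{prop32}
If \eqref{H} holds with $\ve$ small enough, then for all $q\geq0$
\begin{equation}\label{HF}
\mathcal{A}_q\lesssim\sum_{k\geq0}\Gamma(q-k)\|\omega_k(0)\Delta_kU_0\|_{L^2}+\ve4^{-q}\mathcal{Z}.
\end{equation}
Hence, for $0\leq\rho\leq3/2$,
\begin{equation}\label{HF2}
\sum_{q\geq0}2^{q\rho}\mathcal{A}_q\lesssim\sum_{k\geq0}2^{k\rho}\|\omega_k(0)\Delta_kU_0\|_{L^2}+\ve\mathcal{Z}.
\end{equation}
For the third choice of $d$, \eqref{HF2} also holds with a supremum over $x_0$ in each term.
\end{prop}
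\begin{proof}
Let $\Gamma_0(n)=8^{-n}$ for $n\geq0$ and $\Gamma_0(n)=2^n$ for $n<0$. Lemmas \ref{lem31} and \ref{lem32} and the second inequality in \eqref{w} give
\begin{equation}\label{rec}
\mathcal{A}_q\lesssim\|\omega_q(0)\Delta_qU_0\|_{L^2}+\ve8^{-q}\mathcal{Z}+\ve\sum_{k\geq0}\Gamma_0(q-k)\mathcal{A}_k .
\end{equation}
The sequence $(\mathcal{A}_q)$ is bounded. If $d$ is independent of $x$, this is because $U\in L^\infty_T(L^2)$. Otherwise it follows from $\|U_q\|_{L^\infty}\lesssim2^{-q}\|U_x\|_{L^\infty}$ and $\|\omega_q(t)\|_{L^2}\lesssim2^q$. So $\mathcal{B}_q:=\sum_{k\geq0}\Gamma(q-k)\mathcal{A}_k$ is finite.

Since $\Gamma(n-n')\leq\Gamma(n)\max\{4^{n'},2^{-n'/2}\}$, we have $\Gamma*\Gamma_0\lesssim\Gamma$. Convolving \eqref{rec} with $\Gamma$ therefore bounds $\mathcal{B}_q$ by the right side of \eqref{HF} plus $C\ve\mathcal{B}_q$. The last term is absorbed, and $\mathcal{A}_q\leq\mathcal{B}_q$. This proves \eqref{HF}. The other assertions follow from $\sum_n2^{n\rho}\Gamma(n)\lesssim1$.
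\end{proof}

\subsection{Low-frequency estimate}
After a low-frequency cut-off, Duhamel's formula reads
\[
U(t)=\mathcal{G}(t)U_0+\mathcal{D}(t),\qquad\mathcal{D}(t):=\int_0^t\mathcal{G}(t-\tau)\big(g(z)_xe_4\big)(\tau)\,d\tau .
\]
The source is the derivative of a bounded function. Hence $S_j\mathcal{D}(t)\to0$ uniformly as $j\to-\infty$, and $\Delta_{-1}\mathcal{D}=\sum_{j\leq-1}\dD_j\mathcal{D}$.

\begin{lem}\label{lem33}
Let $p\in\{2,\infty\}$, $0<\ell\leq9/10$ and $0\leq b\leq1$. Suppose that for $\tau\leq t$
\[\|g(z(\tau))\|_{L^p}\leq G(1+\tau)^{-\frac b2},\qquad\|g(z(\tau))\|_{\dot B^\ell_{p,\infty}}\leq G(1+\tau)^{-\frac{b+\ell}2}.\]
Then, for $j\leq-1$ and $\rho_j:=2^j\sqrt{1+t}$,
\[\|\dD_j\mathcal{D}(t)\|_{L^p}\lesssim G(1+t)^{-\frac b2}\min\{\rho_j,\rho_j^{-\ell}\}.\]
\end{lem}
\begin{proof}
For $0\leq\nu\leq19/20$, splitting the integral at $t/2$ gives
\[
\int_0^t\big(4^je^{-c_04^j(t-\tau)}+2^je^{-c_0(t-\tau)}\big)(1+\tau)^{-\nu}d\tau\lesssim(1+t)^{-\nu}\min\{1,\rho_j\}.
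\]
Combine this with \eqref{G2}, once for $\nu=b/2$ and once for $\nu=(b+\ell)/2$.
\end{proof}

For such $p,\ell$ and for $0\leq s\leq1/2$, define
\begin{equation}\label{N}
\mathcal{N}(T):=\sup_{t\leq T}\Big\{(1+t)^{\frac s2}\|U(t)\|_{L^p}+(1+t)^{\frac{s+\ell}2}\|U(t)\|_{\dot B^\ell_{p,\infty}}\Big\}.
\end{equation}
By Lemma \ref{lem22}(ii), Lemma \ref{lem33} applies with $b=s$ and $G=C\ve\mathcal{N}(T)$. Thus for $t\leq T$
\begin{equation}\label{LF}
(1+t)^{\frac s2}\sum_{j\leq-1}\|\dD_j\mathcal{D}(t)\|_{L^p}+(1+t)^{\frac{s+\ell}2}\sup_{j\leq-1}2^{j\ell}\|\dD_j\mathcal{D}(t)\|_{L^p}\lesssim\ve\mathcal{N}(T).
\end{equation}

\subsection{A priori estimate and conclusion}
\begin{prop}\label{prop33}
Let $1/2<r\leq3/2$ and $\ell=(2r-1)/4$. There is $\ve_0>0$ with the following property. If $U_0\in X^r$ and $U$ is a classical solution with $\mathcal{K}\leq\ve_0$ on $[0,T]$, then
\[\|U(t)\|_{X^r}+(1+t)^{\frac\ell2}\|U(t)\|_{\dot B^\ell_{\infty,\infty}}\lesssim\|U_0\|_{X^r}\qquad(t\leq T).\]
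\end{prop}
\begin{proof}
Take $p=\infty$ and $s=0$ in \eqref{N}. Then $\mathcal{N}=\mathcal{N}(T)$ is finite because $U$ is classical. Fix $t\leq T$ and apply Proposition \ref{prop32} on $[0,t]$, with $\mu=\mu_0$ and $d(\tau,x)=t-\tau+|x-x_0|$.

Here $T_q\approx4^q$, so $[U_q(t)]_q\lesssim\sup_{x_0}\mathcal{A}_q$. Also
\[\omega_k(\tau,x)\lesssim\big(1+4^{-k}(t-\tau)\big)^{-2}\big(1+4^{-k}|x-x_0|\big)^{-2}.\]
Summing over intervals of length $4^k$, and using Lemma \ref{lem22}(ii), we get
\begin{gather*}
\|\omega_k(0)\Delta_kU_0\|_{L^2}\lesssim(1+4^{-k}t)^{-2}[\Delta_kU_0]_k,\\
\mathcal{Z}^2\lesssim\int_0^t(1+t-\tau)^{-4}\|\zeta_x(\tau)\|_{L^\infty}^2d\tau\lesssim(1+t)^{-\ell}\mathcal{N}^2 .
\end{gather*}
For $0\leq\rho\leq r$ we have $2^{k(\rho-r)}(1+4^{-k}t)^{-2}\leq(1+t)^{-(r-\rho)/2}$. Hence \eqref{HF2} yields
\begin{equation}\label{HX}
\sum_{q\geq0}2^{q\rho}[U_q(t)]_q\lesssim(1+t)^{-\frac{r-\rho}2}\|U_0\|_{X^r}+\ve_0(1+t)^{-\frac\ell2}\mathcal{N}.
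\end{equation}
Choose $\rho=\ell+1/2$, so that $r-\rho=\ell$. By Lemma \ref{lem22}(i), the high frequencies contribute at most $C(\|U_0\|_{X^r}+\ve_0\mathcal{N})$ to $\mathcal{N}$. By \eqref{G1} and \eqref{LF}, so do the low frequencies. For small $\ve_0$ this gives $\mathcal{N}\lesssim\|U_0\|_{X^r}$. The bound in $X^r$ now follows from \eqref{HX} with $\rho=r$.
\end{proof}

\noindent\textbf{\textit{The proof of Theorem \ref{thm1}.}}
Let $r=3/2$. For small $\delta_0$ we have $\mathcal{K}(0)\leq\ve_0/2$. If $\mathcal{K}\leq\ve_0$ on $[0,T]$, then Proposition \ref{prop33} and Lemma \ref{lem22}(i) give $\|U(t)\|_{\mathcal{C}^1_b}+\mathcal{K}(t)\leq C\delta_0\leq\ve_0/2$ on $[0,T]$. By continuity of $\mathcal{K}$, these bounds hold on $[0,T^*)$. Hence $T^*=\infty$, \eqref{E5} holds, and \eqref{H} holds for all times with $\ve=C\delta_0$.

Now let $U_0\in B^{3/2}_{2,1}$. Apply \eqref{HF2} with $d=0$, $\mu=\mu_0$ and $\rho=3/2$:
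\begin{equation}\label{B1}
\sum_{q\geq0}2^{\frac{3q}2}\mathcal{A}_q\lesssim\|U_0\|_{B^{3/2}_{2,1}}+\ve\|\zeta_x\|_{L^2_T(L^2)}<\infty .
\end{equation}
For $|\xi|\leq2$ put $\mathsf{M}={\rm diag}(1,|\xi|,|\xi|,1)$. Since $|\mathsf{M}P|+|Pe_4|\lesssim|\xi|$, Lemma \ref{lem23} gives
\begin{align*}
|\mathsf{M}e^{-t\Phi}|+|e^{-t\Phi}e_4|&\lesssim|\xi|e^{-c_0\xi^2t}+e^{-c_0t},\\
|\mathsf{M}e^{-t\Phi}e_4|&\lesssim\xi^2e^{-c_0\xi^2t}+e^{-c_0t}.
\end{align*}
The right sides are bounded in $L^2_t$ and in $L^1_t$ respectively, uniformly in $\xi$. Also $|g(z)_x|\lesssim\ve|z_x|$. Duhamel's formula, Young's inequality in time and Plancherel's theorem give
\begin{multline}\label{B2}
\|\Delta_{-1}U\|_{L^\infty_T(L^2)}+\|\Delta_{-1}(v,u_x,z_x,y)\|_{L^2_T(L^2)}\\
\lesssim\|U_0\|_{L^2}+\ve\Big(\|\zeta_x\|_{L^2_T(L^2)}+\sum_{q\geq0}2^q\mathcal{A}_q\Big).
\end{multline}
Add \eqref{B1} and \eqref{B2}, absorb the terms containing $\ve$, and let $T\to\infty$. Since $T_q^{-1/2}\approx2^{-q}$, the result is \eqref{E6}.

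Finally, $U_t\in\widetilde L^\infty(B^{1/2}_{2,1})$ by \eqref{E2} and the composition estimate recalled in the Appendix. Each block of $U$ and of $U_t$ is continuous in time with values in $L^2$. The tails of the Besov series are small uniformly in time. This gives the asserted time continuity. \hfill$\square$

\medskip
\noindent\textbf{\textit{The proof of Theorem \ref{thm3}(i).}}
Fix $\ve\leq\ve_0$ so small that $\mathcal{K}\leq\ve$ implies $|c-1|\geq|a-1|/2$. Suppose that $\mathcal{K}\leq\ve$ on $[0,T]$. Proposition \ref{prop33} gives $\|U(t)\|_{L^\infty}\lesssim\delta_1$.

We remove the transversal waves from the equation of $w_{2,x}$ by a change of unknown of the kind used in \cite{Ba}. With $D_+=\partial_t+c\partial_x$, \eqref{W} gives
\begin{gather*}
D_+w_{2,x}=-c_xw_{2,x}+\tfrac12(w_{1,x}+w_{3,x})-\tfrac\gamma2(w_{2,x}+w_{4,x}),\\
D_+w_1=(c-1)w_{1,x}-y,\qquad D_+w_3=(c+1)w_{3,x}-y,\\
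D_+w_4=2cw_{4,x}+v-\gamma y .
\end{gather*}
Since $|c_t|+|c_x|\lesssim\mathcal{K}$, the function
\[\theta=w_{2,x}-\frac{w_1}{2(c-1)}-\frac{w_3}{2(c+1)}+\frac{\gamma w_4}{4c}\]
satisfies $|D_+\theta+\frac\gamma2\theta|\lesssim\delta_1+\ve\mathcal{K}$. Integrate along characteristics, and treat $w_{4,x}$ in the same way with $\partial_t-c\partial_x$. We obtain $\sup_{[0,T]}\mathcal{K}\lesssim\delta_1+\ve\sup_{[0,T]}\mathcal{K}$.

For small $\ve$ and then small $\delta_1$, this gives $\mathcal{K}\leq\ve/2$. By continuity the bound holds on $[0,T^*)$. Since $(\partial_t+\partial_x)w_{1,x}=(\partial_t-\partial_x)w_{3,x}=-y_x$, the remaining derivatives grow at most linearly in time. Hence $T^*=\infty$. \hfill$\square$

\section{Optimal decay rates}\label{sec4}
In this section $U$ is as in Theorem \ref{thm2}, and $\ve=C\delta_0$. The symbol $C_*$ denotes constants that may depend on $s$ and on an upper bound for $\mathcal{M}_0$. The constants $C$ depend on neither. We first reduce the theorem to a bound on the high frequencies.

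\begin{lem}\label{lem41}
Let $1/2\leq\ell\leq9/10$. Suppose that for all $t\geq0$
\begin{multline}\label{D1}
\sum_{q\geq0}2^{q\ell}\|U_q(t)\|_{L^2}\leq C_*\mathcal{M}_0(1+t)^{-\frac{s+\ell}2}\\
+C\ve\Big(\int_0^t(1+t-\tau)^{-8}\|\zeta_x(\tau)\|_{L^2}^2d\tau\Big)^{\frac12}.
\end{multline}
Then \eqref{E7} holds for every exponent in $[0,\ell]$.
\end{lem}
\begin{proof}
Take $p=2$ in \eqref{N}. By \eqref{E6}, $\mathcal{N}(T)$ is finite. By Lemma \ref{lem22}(ii), the last term of \eqref{D1} is at most $C\ve(1+t)^{-(s+\ell)/2}\mathcal{N}(T)$ for $t\leq T$. By \eqref{G1},
\begin{equation}\label{D2}
\sum_{j\leq-1}2^{j\rho}\|\dD_j\mathcal{G}(t)U_0\|_{L^2}\leq C_*\mathcal{M}_0(1+t)^{-\frac{s+\rho}2}\qquad(0\leq\rho\leq1).
\end{equation}
Together with \eqref{LF}, these bounds give $\mathcal{N}(T)\leq C_*\mathcal{M}_0+C\ve\mathcal{N}(T)$. Hence $\mathcal{N}(T)\leq C_*\mathcal{M}_0$ for all $T$. The same three bounds then give \eqref{E7} for the exponent $0$.

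For the exponent $\ell$, it remains to sum the blocks of $\mathcal{D}$. We have
\[\|z\|_{L^\infty}\lesssim\|z\|_{L^2}^{2/3}\|z_x\|_{L^\infty}^{1/3}\leq C_*(1+t)^{-s/3}.\]
So Lemma \ref{lem33} applies with $b=5s/3$ and $G=C_*\mathcal{M}_0$. Only $O(\log(2+t))$ indices $j\leq-1$ have $\rho_j\geq1$. Therefore
\[
\sum_{j\leq-1}2^{j\ell}\|\dD_j\mathcal{D}(t)\|_{L^2}\leq C_*\mathcal{M}_0(1+t)^{-\frac{b+\ell}2}\log(2+t)\leq C_*\mathcal{M}_0(1+t)^{-\frac{s+\ell}2}.
\]
With \eqref{D1} and \eqref{D2}, this gives \eqref{E7} for the exponent $\ell$. The intermediate exponents follow by interpolation.
\end{proof}

\noindent\textbf{\textit{The proof of Theorem \ref{thm2}.}}

\noindent\underline{\textit{Step 1: Arbitrary wave speeds.}}
Let $\ell=(3-2s)/4$, so that $3/2-\ell=s+\ell$. Apply \eqref{HF2} on $[0,t]$ with $\mu=\mu_0$, $d=t-\tau$ and $\rho=\ell$. Since
\[2^{k\ell}\omega_k(0)\lesssim2^{k\ell}(1+4^{-k}t)^{-4}\leq2^{\frac{3k}2}(1+t)^{-\frac{s+\ell}2},\]
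we obtain \eqref{D1}. Lemma \ref{lem41} proves the theorem for $a\neq1$. For every $a$, since $\ell\geq1/2$, it also gives
\begin{equation}\label{D3}
\|z(t)\|_{L^\infty}\lesssim\|z(t)\|_{\dot B^{1/2}_{2,1}}\leq C_*(1+t)^{-\frac{2s+1}4}.
\end{equation}

\noindent\underline{\textit{Step 2: Equal wave speeds.}}
Let $a=1$, $\ell=(2s+9)/(4s+10)$ and $\nu=(3-2\ell)/4$. Then $\ell+2\nu=3/2$ and $(s+3/2)\nu=(s+\ell)/2<1$. By \eqref{D3}, on the time interval $[t/2,t]$ the condition \eqref{H} holds with
\[\mu=\min\{1,C_*(1+t)^{-\frac{2s+1}4}\}.\]
This shortens the damping times $T_k$. Apply \eqref{HF2} on $[t/2,t]$ with $d=t-\tau$ and $\rho=\ell$. At the initial time $t/2$,
\[
\omega_k\lesssim\min\Big\{1,\frac{1+\mu^24^k}{1+t}\Big\}\leq\frac1{1+t}+\Big(\frac{\mu^24^k}{1+t}\Big)^\nu ,
\]
so $2^{k\ell}\omega_k\leq C_*2^{3k/2}(1+t)^{-(s+\ell)/2}$. Moreover $\|U(t/2)\|_{B^{3/2}_{2,1}}\lesssim\mathcal{M}_0$ by \eqref{E6}, and $T_0\leq2$. Thus \eqref{D1} holds again, and Lemma \ref{lem41} concludes the proof. \hfill$\square$

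\section{Blow-up in the case of equal wave speeds}\label{sec5}
Let $a=1$, $b:=\sigma''(0)/4\neq0$ and $2<p\leq\infty$. We write \eqref{W} as $W_t+\Lambda(W)W_x=\mathsf{B}W$, where $\mathsf{B}$ is a constant matrix and
\begin{equation}\label{c}
\Lambda={\rm diag}(1,c,-1,-c),\qquad c=1+b(w_4-w_2)+O(|W|^2).
\end{equation}
Fix a nonzero function $0\leq\vartheta\in\mathcal{C}_c^\infty(1,2)$ and set
\[f(Y):=-\int_1^2\vartheta(k)\sin(kY)\,dk .\]
This is an odd Schwartz function. It is negative on $(0,1]$, and its spectrum lies in $\{1\leq|k|\leq2\}$.

\subsection{The profile and the background}
The first lemma concerns the system that governs short right-moving waves while the two speeds differ.

\begin{lem}[Focusing]\label{lem51}
Let $M\geq1$. For every large $N$ there is $Q_0\in\mathcal{C}_c^\infty(\R)$ with $\|Q_0\|_{B^{1+1/p}_{p,1}}\leq C_MN^{\frac1p-\frac12}$ such that
\begin{equation}\label{P}
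Q_t=-\tfrac12R,\qquad R_t+(N+R)R_Y=\tfrac12(Q-\gamma R),\qquad(Q,R)|_{t=0}=(Q_0,0)
\end{equation}
has a smooth, compactly supported solution $(Q^*,R^*)$ on $[0,N^2]\times\R$ with
\[\|Q^*(N^2)-Mf\|_{L^\infty}+\|R^*(N^2)\|_{L^\infty}\leq C_M/N .\]
\end{lem}
\begin{proof}
Constants in this proof depend on $M$. Define real functions $Q^a,R^a$ by
\[
\widehat{Q^a}=Me^{(t-N^2)\lambda(k)}\hat f,\qquad R^a=-2Q^a_t,\qquad\lambda(k)=\frac i{4Nk}-\frac\gamma{8N^2k^2}.
\]
For $0\leq t\leq N^2$ we have $Q^a=O(1)$ and $R^a=O(N^{-1})$ in $H^3$. On $1\leq|k|\leq2$,
\[\lambda^2+\lambda(iNk+\gamma/2)+1/4=O(N^{-2}).\]
So $(Q^a,R^a)$ satisfies the first equation of \eqref{P} exactly, and the second up to a residual of size $O(N^{-2})$ in $H^2$.

The function $Q^a(0,Y)$ is an oscillatory integral with a fixed smooth amplitude and phase $kY-N/(4k)$. The second derivative of the phase has modulus at least $N/16$. Van der Corput's lemma gives $\|Q^a(0)\|_{L^\infty}\lesssim N^{-1/2}$. Interpolating with the $L^2$ bound, and using the compact spectrum, we get $\|Q^a(0)\|_{B^{1+1/p}_{p,1}}\lesssim N^{1/p-1/2}$. Choose $Q_0\in\mathcal{C}_c^\infty$ with $\|Q_0-Q^a(0)\|_{H^2}\leq N^{-1}$. It has the required bound, since $H^2\hookrightarrow B^{1+1/p}_{p,1}$.

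The system \eqref{P} is symmetric hyperbolic. It has a smooth, compactly supported local solution, which continues as long as its $H^2$ norm is bounded. Let $(Q^e,R^e)=(Q^*-Q^a,R^*-R^a)$, and use the Hilbert norm of $H^2$. In the energy estimate the terms containing $N\partial_Y$ vanish and the coupling terms cancel, so
\begin{multline*}
\frac d{dt}\big(\|Q^e\|_{H^2}^2+\|R^e\|_{H^2}^2\big)+\gamma\|R^e\|_{H^2}^2\\
\leq C\big(\|R^a\|_{H^3}+\|R^e\|_{H^2}\big)\|R^e\|_{H^2}^2+CN^{-2}\|R^e\|_{H^2}.
\end{multline*}
As long as $\|R^e\|_{H^2}$ is small, the time derivative is at most $CN^{-4}$. The initial error is $O(N^{-1})$. By continuity, $\|(Q^e,R^e)\|_{H^2}\lesssim N^{-1}$ on $[0,N^2]$. Since $Q^a(N^2)=Mf$, the lemma follows.
\end{proof}

The second lemma allows us to prescribe the difference of the speeds along the line $x=t$.

\begin{lem}[Background]\label{lem52}
Let $T_1,\eta>0$ and $\beta_*\in L^1(0,T_1)$. The linear system $\bar W_t+\Lambda(0)\bar W_x=\mathsf{B}\bar W$ has a solution with data in $\mathcal{C}_c^\infty(\R)$ such that $\beta(t):=(\bar w_2-\bar w_4)(t,t)$ satisfies $\|\beta-\beta_*\|_{L^1(0,T_1)}\leq\eta$.
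\end{lem}
\begin{proof}
This system is the linearization of \eqref{E1}, and $\bar w_2-\bar w_4=-2\psi_x$. Let $n\geq1$ be an integer. The linearization of \eqref{E1} has a nonzero solution $(\varphi,\psi)=(\hat\varphi,\hat\psi)e^{(n-\varsigma)t+\varsigma x}$ if and only if
\[n(n-2\varsigma)\big(n(n-2\varsigma)+\gamma(n-\varsigma)+1\big)+\varsigma^2=0 .\]
This quadratic equation for $\varsigma$ has leading coefficient $4n^2+2\gamma n+1$ and constant term $n^2(n^2+\gamma n+1)$. So it has a root $\varsigma\in\mathbb{C}\setminus\{0\}$. If $\hat\psi=0$, the second equation gives $\varsigma\hat\varphi=0$; hence $\hat\psi\neq0$. Normalizing and taking real parts, we obtain a real solution with $\psi_x(t,t)=e^{nt}$.

By the Weierstrass theorem, the functions $e^{nt}$ span a dense subspace of $L^1(0,T_1)$. Take a suitable finite combination of the above solutions, and multiply its initial data by a cut-off equal to $1$ on $[-1,2T_1+1]$. The speed of propagation is $1$, so $\beta$ is unchanged on $[0,T_1]$.
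\end{proof}

\subsection{Crossing of characteristics}
\noindent\textbf{\textit{The proof of Theorem \ref{thm3}(ii).}}
We choose four parameters in the following order: $M$ large, $N$ large, $\eta$ small and $h$ small. Put $T=N^2$ and take $Q_0$ from Lemma \ref{lem51}. Take $\bar W$ from Lemma \ref{lem52}, with $T_1=T+1$, $\beta_*=N$ on $(0,T)$ and $\beta_*=0$ on $(T,T+1)$. Constants $K$, and those in $O(h)$ and $O(h^2)$, may depend on $M,N,\eta$ but not on $h$. Constants $C$ depend on none of the four parameters.

\smallskip
\noindent\underline{\textit{Step 1: The data.}}
Let $U_0\in\mathcal{C}_c^\infty$ correspond to
\[W_0(x)=-\frac hb\Big(\bar W(0,x)+Q_0(x/h)e_1\Big).\]
Then $U_0$ is the sum of two terms. The first has a fixed compact support and is $O(h)$ in every $\mathcal{C}^k$. The second is a constant vector times $hQ_0(x/h)$. By scaling, the norms of $hQ_0(\cdot/h)$ in $B^r_{2,1}$ and $L^1$ tend to $0$ with $h$, and
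\[\|hQ_0(\cdot/h)\|_{B^{1+1/p}_{p,1}}\leq C\|Q_0\|_{B^{1+1/p}_{p,1}}\leq C_MN^{\frac1p-\frac12}.\]
So the smallness condition holds for $N$ large and then $h$ small.

Integration of \eqref{W} along characteristics gives $|W|\leq Kh$ for $t<\min\{T^*,T+1\}$. By Proposition \ref{prop31}, it now suffices to prove that $T^*\leq T+1$. Suppose, on the contrary, that $T^*>T+1$.

\smallskip
\noindent\underline{\textit{Step 2: Reduction to right-moving waves.}}
Write $W=-\frac hb(\bar W+\widetilde W)$. On $[0,T+1]\times\R$ we have $|\widetilde W|\leq K$, $|c-1|\leq Kh$ and
\[\widetilde W_t+\Lambda(W)\widetilde W_x=\mathsf{B}\widetilde W+O(h),\qquad\widetilde W(0,x)=Q_0(x/h)e_1 .\]
Choose $K_1\geq K$ with ${\rm supp}\,Q_0\subset[-K_1,K_1]$, and let $\Sigma=\{|x-t|\leq K_1h(1+t)\}$. Let $e(t)$ be the supremum, up to time $t$, of $|\tilde w_3|,|\tilde w_4|$ everywhere and of $|\tilde w_1|,|\tilde w_2|$ outside $\Sigma$.

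A backward characteristic of family $1$ or $2$ that starts outside $\Sigma$ stays outside $\Sigma$. Along a characteristic of family $3$ or $4$ we have $\frac d{dt}(x-t)\leq-1$, so it spends a time $O(h)$ in $\Sigma$. Hence $e(t)\leq Kh+C\int_0^te(\tau)d\tau$, and $e(T+1)=O(h)$.

Set $(Q,R)(t,Y):=(\tilde w_1,\tilde w_2)(t,t+hY)$. By \eqref{c} and the bound on $e$,
\begin{equation}\label{QR}
Q_t=-\tfrac12R+O(h),\qquad R_t+(\beta(t)+R+\varrho)R_Y=\tfrac12(Q-\gamma R)+O(h),
\end{equation}
where $\beta+R+\varrho=(c-1)/h$ is bounded by $K$, and $|\varrho|\leq Kh(1+|Y|)$.

\smallskip
\noindent\underline{\textit{Step 3: The interval $[0,T]$.}}
Subtracting \eqref{P} from \eqref{QR} gives $(Q-Q^*)_t=-\frac12(R-R^*)+O(h)$ and
\begin{multline*}
\big(\partial_t+(\beta+R+\varrho)\partial_Y\big)(R-R^*)=\tfrac12(Q-Q^*)-\tfrac\gamma2(R-R^*)\\
-(\beta-N+R-R^*+\varrho)R^*_Y+O(h).
\end{multline*}
The function $R^*_Y$ is bounded, compactly supported, and depends only on $M$ and $N$. Integration along characteristics and Gronwall's lemma give
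\[\|(Q-Q^*,R-R^*)(T)\|_{L^\infty}\leq C_{M,N}(\eta+Kh).\]
By Lemma \ref{lem51}, for $N$ large and then $\eta$ and $h$ small,
\begin{equation}\label{atT}
\|Q(T)-Mf\|_{L^\infty}+\|R(T)\|_{L^\infty}\leq1 .
\end{equation}
We also require $\eta\leq1/M$, and take $h$ so small that all the $O(h)$ terms below are at most $1/M$.

\smallskip
\noindent\underline{\textit{Step 4: The interval $[T,T+1]$.}}
Let $\mathcal{Y}$ solve $\mathcal{Y}''=\frac12f(\mathcal{Y})$ with $\mathcal{Y}(0)=1$ and $\mathcal{Y}'(0)=0$. Since $f$ is odd and negative on $(0,1]$, conservation of energy shows that $\mathcal{Y}(\tau_*)=-1$ for some $\tau_*>0$. Take $M\geq\tau_*^2$, and write $t=T+M^{-1/2}\tau$ with $0\leq\tau\leq\tau_*$.

From \eqref{QR} and \eqref{atT} we obtain successively, on this interval,
\[|Q|+|R|\leq CM,\qquad|R|\leq CM^{1/2},\qquad|Q-Mf|\leq C .\]
Let $x=t+hY_\pm$ be the two characteristics of family $2$ with $Y_\pm=\pm1$ at $t=T$. Then $|Y_\pm|\leq1+K$, so $\varrho=O(h)$ along them. With $V_\pm=M^{-1/2}R(t,Y_\pm)$ we have $|V_\pm|\leq M^{-1/2}$ at $\tau=0$, and
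\[
\frac{dY_\pm}{d\tau}=V_\pm+M^{-1/2}(\beta+\varrho),\qquad
\Big|\frac{dV_\pm}{d\tau}-\frac12f(Y_\pm)\Big|\leq CM^{-1/2}.
\]
Because $\beta_*=0$ after time $T$,
\[\int_0^{\tau_*}M^{-1/2}|\beta+\varrho|\,d\tau\leq\eta+O(h)\leq2/M .\]
Gronwall's lemma now gives $|Y_\pm\mp\mathcal{Y}(\tau)|\leq CM^{-1/2}$. Fix $M$ so that $CM^{-1/2}<1$. Then $Y_+<0<Y_-$ at $\tau=\tau_*$, so two distinct characteristics of the same family have met. This is impossible, since $c(z)$ is Lipschitz continuous on $[0,T+1]\times\R$. Hence $T^*\leq T+1$. \hfill$\square$

\section{Appendix}
We recall the notation for Besov spaces; see \cite{BCD}. Let $\chi$ be smooth and even, equal to $1$ for $|\xi|\leq3/4$ and supported in $|\xi|\leq4/3$. Put $S_j=\chi(2^{-j}D)$ and $\dD_j=S_{j+1}-S_j$ for $j\in\mathbb{Z}$. Put $\Delta_{-1}=S_0$ and $\Delta_q=\dD_q$ for $q\geq0$. Then
\begin{gather*}
\|f\|_{B^s_{p,1}}=\sum_{q\geq-1}2^{qs}\|\Delta_qf\|_{L^p},\qquad
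\|f\|_{\dot B^s_{p,m}}=\big\|\big(2^{js}\|\dD_jf\|_{L^p}\big)_{j\in\mathbb{Z}}\big\|_{\ell^m},\\
\|f\|_{\widetilde L^\theta(B^s_{p,1})}=\sum_{q\geq-1}2^{qs}\|\Delta_qf\|_{L^\theta(0,\infty;L^p)}.
\end{gather*}
The space $\widetilde{\mathcal{C}}(B^s_{p,1})$ consists of the functions in $\widetilde L^\infty(B^s_{p,1})$ that are continuous in time with values in $B^s_{p,1}$. We write $f\in\widetilde{\mathcal{C}}^1(B^s_{p,1})$ if both $f$ and $f_t$ belong to it.

For $s>0$ one has $\|f\|_{B^s_{p,1}}\approx\|f\|_{L^p}+\|f\|_{\dot B^s_{p,1}}$. Composition with a smooth function vanishing at $0$ preserves $\widetilde L^\infty(B^s_{2,1})\cap L^\infty$ for $s>0$. Finally, for $0<\ell<1$ and $f\in L^p$,
\begin{equation}\label{diff}
\|f\|_{\dot B^\ell_{p,\infty}}\approx\sup_{h\neq0}|h|^{-\ell}\|f(\cdot+h)-f\|_{L^p}.
\end{equation}

\begin{thebibliography}{99}
\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \textit{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
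\bibitem{Ba} J. B\"arlin, Nonlocalized damping estimates for hyperbolic systems of balance laws in one space dimension, arXiv:2604.27877.
\bibitem{BS} J. L. Bona and J.-C. Saut, Dispersive blowup of solutions of generalized Korteweg--de Vries equations, \textit{J. Differential Equations} 103 (1993), 3--57.
\bibitem{Br} P. Brenner, The Cauchy problem for symmetric hyperbolic systems in $L_p$, \textit{Math. Scand.} 19 (1966), 27--37.
\bibitem{Ch} W. Chen, Large time asymptotic behavior for the dissipative Timoshenko system and its application, arXiv:2408.16351.
\bibitem{CD1} T. Crin-Barat and R. Danchin, Partially dissipative one-dimensional hyperbolic systems in the critical regularity setting, and applications, arXiv:2101.05491.
\bibitem{CD2} T. Crin-Barat and R. Danchin, Global existence for partially dissipative hyperbolic systems in the $L^p$ framework, and relaxation limit, arXiv:2201.06822.
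\bibitem{CLSZ} T. Crin-Barat, L. Liverani, L.-Y. Shou and E. Zuazua, Large-time asymptotics for hyperbolic systems with non-symmetric relaxation: an algorithmic approach, arXiv:2503.00236.
\bibitem{dR} B. de Rijk, Nonlinear stability and asymptotic behavior of periodic wave trains in reaction-diffusion systems against $C_{\rm ub}$-perturbations, \textit{Arch. Ration. Mech. Anal.} 248 (2024).
\bibitem{Do} A. Douglis, Some existence theorems for hyperbolic systems of partial differential equations in two independent variables, \textit{Comm. Pure Appl. Math.} 5 (1952), 119--154.
\bibitem{HW} P. Hartman and A. Wintner, On hyperbolic partial differential equations, \textit{Amer. J. Math.} 74 (1952), 834--864.
\bibitem{IHK} K. Ide, K. Haramoto and S. Kawashima, Decay property of regularity-loss type for dissipative Timoshenko system, \textit{Math. Models Methods Appl. Sci.} 18 (2008), 647--667.
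\bibitem{IK} K. Ide and S. Kawashima, Decay property of regularity-loss type and nonlinear effects for dissipative Timoshenko system, \textit{Math. Models Methods Appl. Sci.} 18 (2008), 1001--1025.
\bibitem{K} T. Kato, The Cauchy problem for quasi-linear symmetric hyperbolic systems, \textit{Arch. Ration. Mech. Anal.} 58 (1975), 181--205.
\bibitem{LY} T.-T. Li and W.-C. Yu, \textit{Boundary Value Problems for Quasilinear Hyperbolic Systems}, Duke University Mathematics Series V, 1985.
\bibitem{Me} Y. Meyer, Remarques sur un th\'eor\`eme de J.-M. Bony, \textit{Rend. Circ. Mat. Palermo} (2), Suppl. 1 (1981), 1--20.
\bibitem{MK} N. Mori and S. Kawashima, Global existence and optimal decay of solutions to the dissipative Timoshenko system, \textit{RIMS K\^oky\^uroku}, no. 1971.
\bibitem{MXK} N. Mori, J. Xu and S. Kawashima, Global existence and optimal decay rates for the Timoshenko system: the case of equal wave speeds, arXiv:1407.4975.
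\bibitem{SXZ} L.-Y. Shou, J. Xu and P. Zhang, Sharp decay characterization for partially dissipative hyperbolic systems of balance laws, arXiv:2507.11450.
\bibitem{T} T. Tao, Global regularity of wave maps I. Small critical Sobolev norm in high dimension, \textit{Int. Math. Res. Not.} (2001), 299--328.
\bibitem{XMK} J. Xu, N. Mori and S. Kawashima, Global existence and minimal decay regularity for the Timoshenko system: the case of non-equal wave speeds, arXiv:1503.06291.
\end{thebibliography}

\end{document}
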